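\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\de}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{An Elementary Proof of the Regularity of Time-Periodic Solutions
to Semilinear Hyperbolic PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I.~Kmit and L.~Recke showed that non-resonant time-periodic solutions to
autonomous 1D semilinear hyperbolic problems are $C^\infty$-smooth in time, even
if the data are only continuous in the space variable, and $C^\infty$-smooth in
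both variables if the data are smooth. Their proof rests on Fredholm theory and
on a theorem of E.~N.~Dancer about equivariant equations.

We give a short proof that uses only calculus. An a priori estimate, applied to
time averages of the solution, shows that its difference quotients converge. One
lemma then covers all higher time derivatives, for first-order systems as well
as for second-order equations. We also correct a sign in the printed
non-resonance conditions and show by examples that the correction is necessary.
\end{abstract}

\section{Introduction}

The subject of this note is the smoothness of time-periodic solutions to
semilinear hyperbolic systems and wave equations in one space dimension. We give
a new proof of the two theorems of Kmit and Recke in \cite{KR}.

The first theorem deals with solutions $u=(u_1,u_2)$, defined on the strip
$\Pi:=\R\times[0,1]$, to the problem
\begin{equation}\label{sys}
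\begin{array}{l}
\de_tu_j+a_j(x)\de_xu_j=f_j(x,u),\quad j=1,2,\\
u_1(t,0)=r_1u_2(t,0),\quad u_2(t,1)=r_2u_1(t,1),\\
u(t+1,x)=u(t,x).
\end{array}
\end{equation}
The hypotheses on the data are
\begin{equation}\label{sysass}
\begin{array}{l}
r_j\in\R,\quad a_j\in C([0,1]),\quad
a_1,\ a_2\text{ and }a_1-a_2\text{ have no zeros},\\
f_j\text{ and its $u$-derivatives of all orders exist and are continuous on }
[0,1]\times\R^2.
\end{array}
\end{equation}
Put $\al_j(x,y):=\int_x^y dz/a_j(z)$, and read $-\ln0$ as $+\infty$.

\begin{theorem}\label{sysThm}
Assume \eqref{sysass}. Let $u\in C(\Pi;\R^2)$ obey the boundary and periodicity
conditions in \eqref{sys}, and suppose that
\begin{equation}\label{nr1}
\int_0^1\left(\frac{\de_{u_1}f_1(x,u(t-\al_1(x,1),x))}{a_1(x)}
-\frac{\de_{u_2}f_2(x,u(t-\al_2(x,1),x))}{a_2(x)}\right)dx\ne-\ln|r_1r_2|
\end{equation}
for all $t\in\R$, or that
\begin{equation}\label{nr0}
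\int_0^1\left(\frac{\de_{u_1}f_1(x,u(t+\al_1(0,x),x))}{a_1(x)}
-\frac{\de_{u_2}f_2(x,u(t+\al_2(0,x),x))}{a_2(x)}\right)dx\ne-\ln|r_1r_2|
\end{equation}
for all $t\in\R$.

(i) Let $u$ be a weak solution, in the sense that there are
$u^n\in C^1(\Pi;\R^2)$ with $u^n\to u$ and
$\de_tu^n_j+a_j\de_xu^n_j\to f_j(x,u)$, $j=1,2$, uniformly on $\Pi$. Then $u$ is
a classical, i.e.\ $C^1$-smooth, solution to \eqref{sys}, and $\de_t^lu$ exists
and is continuous on $\Pi$ for every $l\in\N$.

(ii) Let $u$ be a classical solution, and let $a_1,a_2,f_1,f_2$ be
$C^\infty$-smooth. Then $u\in C^\infty(\Pi;\R^2)$.
\end{theorem}

The second theorem deals with scalar solutions to
\begin{equation}\label{eq}
\begin{array}{l}
\de_t^2u-a(x)^2\de_x^2u=f(x,u,\de_tu,\de_xu),\\
u(t,0)=0,\quad\de_xu(t,1)=0,\\
u(t+1,x)=u(t,x),
\end{array}
\end{equation}
under the hypotheses
\begin{equation}\label{eqass}
\begin{array}{l}
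a\in C^1([0,1])\text{ has no zeros},\\
f\text{ and its derivatives of all orders in the last three arguments}\\
\text{exist and are continuous on }[0,1]\times\R^3.
\end{array}
\end{equation}
Put $\al(x,y):=\int_x^ydz/a(z)$ and, for a given solution $u$,
\[
b_\pm(t,x):=\de_3f\pm\frac{\de_4f}{a(x)},
\]
where $\de_if$ is the derivative of $f$ in its $i$-th argument, evaluated at
$(x,u(t,x),\de_tu(t,x),\de_xu(t,x))$.

\begin{theorem}\label{eqThm}
Assume \eqref{eqass}. Let $u\in C^2(\Pi)$ solve \eqref{eq}, and suppose that
\begin{equation}\label{nreq1}
\int_0^1\frac{b_+(t+\al(x,1),x)+b_-(t-\al(x,1),x)}{a(x)}\,dx\ne0
\quad\text{for all }t\in\R,
\end{equation}
or that
\begin{equation}\label{nreq0}
\int_0^1\frac{b_+(t-\al(0,x),x)+b_-(t+\al(0,x),x)}{a(x)}\,dx\ne0
\quad\text{for all }t\in\R.
\end{equation}

(i) For every $l\in\N$ the derivative $\de_t^lu$ exists and is continuous on
$\Pi$.

(ii) For $C^\infty$-smooth $a$ and $f$ one has $u\in C^\infty(\Pi)$.
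\end{theorem}

\begin{remark}\label{signs}
These are Theorems 1.1 and 1.2 of \cite{KR}, with one sign corrected in each
non-resonance condition. The arXiv version of \cite{KR} has $+\ln|r_1r_2|$ in
\eqref{nr1}--\eqref{nr0} and $b_+-b_-$ in \eqref{nreq1}--\eqref{nreq0}. Our signs
are the ones that are actually used there, see the proof of Lemma~2.6 and
Remarks 1.4 and 1.5 in \cite{KR}. With the printed signs both theorems are false,
as the following variants of \cite[Remark~2.3]{KR} show.

In \eqref{sys} take $a_1=-a_2=2$, $f_1=2u_1$, $f_2=0$, $r_1=1$ and $r_2=1/e$. The
integrals in \eqref{nr1}--\eqref{nr0} equal $1$, whereas $\ln|r_1r_2|=-1$. Yet
every $1$-periodic $\phi\in C^1(\R)\setminus C^2(\R)$ gives a classical solution
$u=(e^x\phi(t-x/2),\phi(t+x/2))$ that is not $C^2$-smooth in $t$.

In \eqref{eq} take $a(x)=6/(1+x)$ and $f=aa'\de_xu$. Then $\al(0,1)=1/4$ and
$b_\pm=\pm a'$, so the integrals with $b_+-b_-$ equal $-2\ln2\ne0$. Yet every
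$\phi\in C^2(\R)\setminus C^3(\R)$ with $\phi(t+1/2)=-\phi(t)$ gives a solution
$u=\phi(t+\al(0,x))-\phi(t-\al(0,x))$, and $u(t,1)=2\phi(t+1/4)$ is not
$C^3$-smooth.
\end{remark}

\begin{remark}\label{compare}
The proof in \cite{KR} first inverts the diagonal part of the linearized problem.
It then shows that the full linearization is Fredholm of index zero, by
Nikolskii's criterion and the compactness of products of partial integral
operators. Finally it quotes Dancer's theorem \cite{Dancer} and extends it to the
$C^\infty$ case. For \eqref{eq} the Fredholm argument is carried out again, for
an integro-differential system.

We keep only the estimate behind the first step (Lemma~\ref{diag}). A
substitution takes care of the non-diagonal terms (Lemma~\ref{apriori}), and
Cauchy's criterion yields the time derivatives (Lemma~\ref{time}). No compact or
Fredholm operators and no implicit function theorem are needed. Since
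Lemma~\ref{time} allows the nonlinearity to depend on $t$, it applies as it
stands to the differentiated system and to \eqref{eq}. It also covers
nonlinearities of finite smoothness.
\end{remark}

\begin{remark}\label{related}
Smoothness in time of bounded solutions to evolution equations was studied by
Hale and Scheurle \cite{HS} and by Hale and Raugel \cite{HR}. For time-periodic
hyperbolic problems, Kmit and Recke treated linear systems with
$C^1$-coefficients in \cite{KRlin}, and semilinear problems with an invertible
linearization in \cite{KRift}. Their recent paper \cite{KRnew} covers far more
general systems than \eqref{sys}. It uses an algebraic regularity principle and
smoothing properties of products of integral operators instead of Dancer's
theorem. Its semilinear result, Theorem~1.3, assumes a $C^1$-solution, data that
are at least $C^2$-smooth in all variables, and a contraction condition for each
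component. Hence it does not contain Theorem~\ref{sysThm}.
\end{remark}

\begin{remark}\label{credit}
Our tools have the following sources. The reduction to a scalar functional
equation in Lemma~\ref{diag} and the change of unknowns \eqref{riemann} are taken
from \cite{KR}. The substitution \eqref{subst} is an elementary form of the
decoupling of systems with distinct speeds modulo lower-order terms, as in Taylor
\cite{Taylor}. It plays the role of the integration by parts along
characteristics in \cite{KRlin}. Deducing regularity from an a priori estimate by
difference quotients is familiar from elliptic theory \cite{Nirenberg}, and the
averages \eqref{steklov} are Steklov's. What we add is the estimate \eqref{est}
for merely continuous coefficients, and the observation that both theorems follow
from it.
\end{remark}

Section~\ref{secsys} contains the estimates and the proof of
Theorem~\ref{sysThm}. In Section~\ref{seceq} we derive Theorem~\ref{eqThm} from
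the same lemmas. None of the cited results is used in the proofs.

\section{Proofs for first-order systems}\label{secsys}

Throughout this section $a_j$ and $r_j$ are as in \eqref{sysass}. We write $\CC$
for the continuous functions on $\Pi$ that are $1$-periodic in $t$, with scalar,
vector or matrix values, and $\CC^l_t$ for those $v\in\CC$ for which
$\de_tv,\dots,\de_t^lv$ exist and lie in $\CC$. The symbol $\|\cdot\|$ stands for
the supremum norm, where $\R^2$ carries the maximum norm and matrices carry the
induced norm.

\subsection{Weak formulation}

For continuous $v,p:\Pi\to\R$ we write $D_jv=p$ if
\[
\frac{d}{dx}\,v(s+\al_j(0,x),x)=p(s+\al_j(0,x),x)\quad\text{for all }(s,x)\in\Pi.
\]
Thus $\de_t$ and $D_j$ are the two partial derivatives in the $C^1$-coordinates
$(s,x)=(t-\al_j(0,x),x)$. In these coordinates the following facts are standard
calculus.
\begin{itemize}
\item[(D1)] $D_j$ commutes with shifts and with averages in $t$. If $v^n\to v$
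and $D_jv^n\to p$ uniformly, then $D_jv=p$.
\item[(D2)] $v$ is $C^1$-smooth if and only if $\de_tv$ and $D_jv$ exist and are
continuous. In this case $D_jv=\de_xv+\de_tv/a_j$.
\end{itemize}
Let $\D$ be the space of all $v=(v_1,v_2)\in\CC$ for which
$Dv:=(D_1v_1,D_2v_2)\in\CC$ exists. The boundary conditions will be written as
$Rv=0$, where
\[
[Rv](t):=\bigl(v_1(t,0)-r_1v_2(t,0),\ v_2(t,1)-r_2v_1(t,1)\bigr).
\]
For a $2\times2$ matrix $B=(b_{jk})\in\CC$ put
\[
\tau_j:=\al_j(0,1),\qquad E_j(t):=\exp\int_0^1b_{jj}(t+\al_j(0,x),x)\,dx.
\]
We call $B$ \emph{non-resonant} if at least one of the two functions
\begin{equation}\label{q}
q_1(t):=r_1r_2\,\frac{E_1(t-\tau_1)}{E_2(t-\tau_2)},\qquad
q_0(t):=r_1r_2\,\frac{E_1(t)}{E_2(t)}
\end{equation}
takes no value of modulus one.

\subsection{A priori estimates}

\begin{lemma}\label{diag}
Let $B$ be non-resonant, and let $B_0$ be its diagonal part. Then there is $K>0$
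such that
\[
\|z\|\le K\bigl(\|Dz-B_0z\|+\|Rz\|\bigr)\quad\text{for all }z\in\D.
\]
\end{lemma}

\begin{proof}
Put $\mu:=\|Dz-B_0z\|+\|Rz\|$. We write $O(\mu)$ for terms bounded by $\mu$ times
a constant that is independent of $z$, $t$ and $x$. Variation of constants gives
\begin{equation}\label{voc}
z_j(t+\al_j(0,x),x)=z_j(t,0)\exp\Bigl(\int_0^xb_{jj}(t+\al_j(0,y),y)\,dy\Bigr)
+O(\mu).
\end{equation}
Let $\vp:=z_2(\cdot,0)$ and $\psi:=z_1(\cdot,1)$, so that
$z_1(\cdot,0)=r_1\vp+O(\mu)$ and $z_2(\cdot,1)=r_2\psi+O(\mu)$. By \eqref{voc} it
is enough to show that $\vp=O(\mu)$. At $x=1$, \eqref{voc} reads
\begin{equation}\label{traces}
\psi(t+\tau_1)=r_1E_1(t)\vp(t)+O(\mu),\qquad
r_2\psi(t+\tau_2)=E_2(t)\vp(t)+O(\mu).
\end{equation}
By the second relation, $\psi=O(\mu)$ would suffice as well. Eliminating $\psi$,
respectively $\vp$, from \eqref{traces}, we obtain
\[
\vp(t-\tau_2)=q_1(t)\vp(t-\tau_1)+O(\mu),\qquad
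\psi(t+\tau_1)=q_0(t)\psi(t+\tau_2)+O(\mu).
\]
Suppose that $|q_1|$ omits the value one. As $q_1$ is continuous and periodic,
either $\max|q_1|<1$ or $\min|q_1|>1$. Shifts preserve the norm, so
\[
(1-\max|q_1|)\,\|\vp\|\le O(\mu)\quad\text{and}\quad
(\min|q_1|-1)\,\|\vp\|\le O(\mu).
\]
Hence $\vp=O(\mu)$. If $|q_0|$ omits the value one, the same argument gives
$\psi=O(\mu)$.
\end{proof}

\begin{lemma}\label{apriori}
Let $B$ be non-resonant. Then there is $M>0$ such that
\begin{equation}\label{est}
\|\de_tU\|\le M\bigl(\|(D-B)\de_tU\|+\|U\|+\|DU\|\bigr)
\end{equation}
for all $U\in\D$ with $\de_tU\in\D$ and $RU=0$.
\end{lemma}

\begin{proof}
Let $\{j,k\}=\{1,2\}$. The function $\la_j:=1/a_j-1/a_k$ has no zeros.
Approximating $b_{jk}/\la_j$ uniformly, we fix $C^1$-smooth functions
$\beta_j\in\CC$ with
\[
\|b_{jk}-\la_j\beta_j\|\le\frac1{2K},
\]
where $K$ comes from Lemma~\ref{diag}. Now let $U$ be given, and put $w:=\de_tU$.
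By (D2), $U$ is $C^1$-smooth and $D_jU_k=D_kU_k+\la_jw_k$. Therefore
\begin{equation}\label{subst}
z_j:=w_j-\beta_jU_k
\end{equation}
defines a function $z\in\D$ with
\[
D_jz_j-b_{jj}z_j=(Dw-Bw)_j+(b_{jk}-\la_j\beta_j)w_k
-\beta_jD_kU_k+(b_{jj}\beta_j-D_j\beta_j)U_k.
\]
Since $Rw=0$, both $\|w-z\|$ and $\|Rz\|$ are bounded by a constant times
$\|U\|$. So Lemma~\ref{diag} yields
\[
\|w\|\le K\|Dw-Bw\|+\tfrac12\|w\|+\mathrm{const}\,\bigl(\|U\|+\|DU\|\bigr)
\]
with a constant independent of $U$, and \eqref{est} follows.
\end{proof}

\subsection{Regularity in time and in space}

\begin{lemma}\label{time}
Let $l\ge1$. Let $g:\Pi\times\R^2\to\R^2$ be continuous and $1$-periodic in $t$,
with continuous partial derivatives in $(t,u)$ up to order $l$. Suppose that
$u\in\D$ satisfies
\[
Du=g(t,x,u),\qquad Ru=0,
\]
and that $B(t,x):=\de_ug(t,x,u(t,x))$ is non-resonant. Then $u\in\CC_t^l$.
\end{lemma}

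\begin{proof}
We begin with $l=1$. For $h\ne0$ put
\begin{equation}\label{steklov}
U^h(t,x):=\frac1h\int_0^hu(t+s,x)\,ds,\qquad
w^h(t,x):=\de_tU^h(t,x)=\frac{u(t+h,x)-u(t,x)}h.
\end{equation}
Clearly $RU^h=0$. By (D1), $U^h$ and $w^h$ lie in $\D$, and $DU^h$ is the
corresponding average of $Du$. Hence $U^h\to u$ and $DU^h\to Du$ uniformly as
$h\to0$. Subtracting the equations for $u$ at $(t+h,x)$ and at $(t,x)$, we get
\[
Dw^h=B^hw^h+c^h,
\]
where $B^h(t,x)$ and $c^h(t,x)$ are the mean values of $\de_ug$ and $\de_tg$ over
the segment from $(t,x,u(t,x))$ to $(t+h,x,u(t+h,x))$. By uniform continuity,
$B^h\to B$ and $c^h\to c$ uniformly, where $c(t,x):=(\de_tg)(t,x,u(t,x))$.

We use \eqref{est} twice. For $U=U^h$ it gives
\[
\|w^h\|\le M\bigl(\|B^h-B\|\,\|w^h\|+\|c^h\|+\|u\|+\|Du\|\bigr),
\]
so $\|w^h\|$ stays bounded as $h\to0$. Consequently
\[
(D-B)w^h=(B^h-B)w^h+c^h\to c\quad\text{uniformly}.
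\]
For $U=U^h-U^{h'}$ all three terms on the right of \eqref{est} therefore tend to
zero as $h,h'\to0$. By Cauchy's criterion $w^h$ converges uniformly. Thus
$w:=\de_tu\in\CC$ exists, which settles the case $l=1$. Moreover, (D1) shows that
\begin{equation}\label{lin}
w\in\D,\qquad Dw=B(t,x)w+c(t,x),\qquad Rw=0.
\end{equation}

Now suppose that the lemma holds for some $l$, and let $g$ satisfy the hypothesis
for $l+1$. Then $u\in\CC^l_t$, and so $B,c\in\CC^l_t$. Hence problem \eqref{lin}
satisfies the hypotheses for $l$, with the same matrix $B$. It follows that
$w\in\CC_t^l$, i.e.\ $u\in\CC_t^{l+1}$.
\end{proof}

\begin{lemma}\label{space}
Let $y\in C^1(\Pi;\R^d)$ have continuous $t$-derivatives of all orders, and let
$\de_xy=H(x,y,\de_ty)$ with a $C^\infty$-smooth $H$. Then $y$ is
$C^\infty$-smooth.
\end{lemma}

\begin{proof}
We show by induction on $m$ that $\de_t^ly\in C^m$ for all $l\ge0$. For $m=0$
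this is assumed. If it holds for $m$, then $\de_t^l[H(x,y,\de_ty)]\in C^m$ by the
chain rule. Differentiating $y(t,x)=y(t,0)+\int_0^x\de_xy(t,\xi)\,d\xi$ $l$ times
in $t$, we see that this function equals $\de_x\de_t^ly$. Since also
$\de_t\de_t^ly\in C^m$, we get $\de_t^ly\in C^{m+1}$.
\end{proof}

\subsection{Proof of Theorem \ref{sysThm}}

(i) Put $g_j(x,u):=f_j(x,u)/a_j(x)$. By (D2) we have $D_ju_j^n\to g_j(x,u)$
uniformly, so (D1) gives $u\in\D$ and $Du=g(x,u)$. The matrix $B=\de_ug(x,u)$ has
the diagonal entries $b_{jj}=\de_{u_j}f_j(x,u)/a_j$. Because
$\al_j(0,x)-\tau_j=-\al_j(x,1)$, condition \eqref{nr1} says that $|q_1(t)|\ne1$,
and \eqref{nr0} says that $|q_0(t)|\ne1$. Thus $B$ is non-resonant, and
Lemma~\ref{time} yields $u\in\CC_t^l$ for all $l$. By (D2), $u$ is $C^1$-smooth
and solves \eqref{sys} classically.

(ii) Part (i) applies with $u^n=u$. Since $\de_xu_j=(f_j(x,u)-\de_tu_j)/a_j(x)$,
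Lemma~\ref{space} completes the proof. \qed

\section{Proofs for second-order equations}\label{seceq}

Let $a$, $f$ and $u$ be as in Theorem~\ref{eqThm}.

\subsection{Reduction to a first-order system}

The functions
\begin{equation}\label{riemann}
v_1:=\de_tu+a\de_xu,\qquad v_2:=\de_tu-a\de_xu
\end{equation}
are $C^1$-smooth and $1$-periodic in $t$. Both $\de_tv_1-a\de_xv_1$ and
$\de_tv_2+a\de_xv_2$ are equal to $\de_t^2u-a^2\de_x^2u-aa'\de_xu$. Hence, with
$a_1:=-a$ and $a_2:=a$,
\begin{equation}\label{fos}
\de_tv_j+a_j\de_xv_j=F(x,u,v):=
f\Bigl(x,u,\frac{v_1+v_2}2,\frac{v_1-v_2}{2a(x)}\Bigr)-\frac{a'(x)}2(v_1-v_2).
\end{equation}
The boundary conditions in \eqref{eq} give $Rv=0$ with $r_1:=-1$ and $r_2:=1$.

We regard $u(t,x)$ in \eqref{fos} as a given coefficient. Then $Dv=g(t,x,v)$ with
\[
g_j(t,x,v):=\frac{F(x,u(t,x),v)}{a_j(x)}.
\]
The matrix $B=\de_vg(t,x,v(t,x))$ has the diagonal entries
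\[
b_{11}=\frac{a'-b_+}{2a},\qquad b_{22}=\frac{a'+b_-}{2a}.
\]
The terms with $a'$ cancel in the quotients \eqref{q}. Since $\al_1=-\al$ and
$\al_2=\al$, the integrals in \eqref{nreq1} and \eqref{nreq0} equal
$-2\ln|q_1(t)|$ and $-2\ln|q_0(t)|$, respectively. So $B$ is non-resonant.

\subsection{Proof of Theorem \ref{eqThm}}

(i) We know that $u\in\CC_t^1$. If $u\in\CC_t^l$ for some $l\ge1$, then $g$ has
continuous derivatives in $(t,v)$ up to order $l$, and Lemma~\ref{time} gives
$v\in\CC_t^l$. As $\de_tu=(v_1+v_2)/2$, it follows that $u\in\CC_t^{l+1}$. By
induction, $u$ and $v$ lie in $\CC_t^l$ for all $l$.

(ii) The triple $y:=(u,v_1,v_2)$ is $C^1$-smooth, has continuous $t$-derivatives
of all orders, and satisfies
\[
\de_xu=\frac{v_1-v_2}{2a(x)},\qquad
\de_xv_j=\frac{F(x,u,v)-\de_tv_j}{a_j(x)},\quad j=1,2.
\]
If $a$ and $f$ are $C^\infty$-smooth, then so is $y$, by Lemma~\ref{space}. \qed

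\end{document}
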